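\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ff}{\mathbf f}
\newcommand{\hh}{\mathbf h}
\newcommand{\vv}{\mathbf v}
\newcommand{\cb}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remarkintro}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Pointwise convex body domination]{Sparse domination implies pointwise convex body domination, but only in one parameter}
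\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a sparse bound for the form of an $m$-linear operator implies pointwise convex body domination of its extension to $\C^n$-valued functions. If the inputs are averaged in $L^{r_1},\dots,L^{r_m}$, the constant is of order $n^{\max\{m-1/2,\,1/r_1+\dots+1/r_m\}}$, and this order is optimal for all exponents. The linear case settles a question of Nazarov, Petermichl, Treil and Volberg in its original pointwise formulation and strengthens a theorem of Laukkarinen and Lorist on bilinear forms. We also show that, with rectangles in place of cubes, sparse domination does not imply convex body domination, even for bilinear forms and $n=2$.
\end{abstract}

\maketitle

\section{Introduction}

Much of the quantitative theory of weighted inequalities now rests on sparse domination. The method grew out of Lerner's proof \cite{Ler13} of Hyt\"onen's $A_2$ theorem \cite{Hyt12}. It comes in two versions: one bounds either the operator at almost every point, or the associated form, by a sum of local averages.

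We fix some terminology. A family $\mc S$ of cubes or rectangles, always with sides parallel to the axes, is \emph{$\eta$-sparse} if its members $Q$ contain pairwise disjoint measurable subsets of measure at least $\eta|Q|$. We write $\langle f\rangle_Q$ for the mean of $f$ over $Q$ and $\|f\|_{p,Q}$ for the norm of $|f|$ in $L^p(Q,dx/|Q|)$. For a $\C^n$-valued function we set
\[
\cb{\vec f}_{p,Q}:=\bigl\{\langle\psi\vec f\,\rangle_Q:\|\psi\|_{p',Q}\le1\bigr\}.
\]
The dot product on $\C^n$ is bilinear, and $K\cdot K':=\sup\{|a\cdot b|:a\in K,\ b\in K'\}$ for sets $K,K'$.

\medskip

In order to treat matrix weights, Nazarov, Petermichl, Treil and Volberg \cite{NPTV} proved that for a Calder\'on--Zygmund operator $T$ and each $\vec f$ there is a sparse family $\mc S$ with
\begin{equation}\label{eq:NPTV}
T\vec f(x)\in C_n\sum_{Q\in\mc S}\ind_Q(x)\cb{\vec f}_{1,Q}\qquad\text{for a.e. }x.
\end{equation}
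Their argument gives $C_n\lesssim n^2$. In \cite[Section 3.1]{NPTV} they suggested that \eqref{eq:NPTV} should hold for every operator that admits scalar sparse domination. Convex body domination was afterwards derived from the induction step of scalar proofs in many settings: see Hyt\"onen \cite{Hyt24} for forms, Cruz-Uribe, Laukkarinen and Moen \cite{CLM} for off-diagonal operators, and Kakaroumpas and Nieraeth \cite{KN} for multilinear Calder\'on--Zygmund operators.

Laukkarinen and Lorist \cite[Theorem A]{LL} recently found an argument that uses only the sparse bound itself. If a bilinear form $\Lambda$ has an $(r,s)$-sparse bound with $\frac1r+\frac1s>1$, they obtain
\begin{equation}\label{eq:LL}
\Bigl|\sum_{i=1}^n\Lambda(f_i,g_i)\Bigr|\lesssim n^{1+\frac1r+\frac1s}\sum_{Q\in\mc S}|Q|\,\cb{\vec f}_{r,Q}\cdot\cb{\vec g}_{s,Q}
\end{equation}
for a sparse family depending on both $\vec f$ and $\vec g$. We show that the same hypothesis yields a pointwise inclusion, we extend this to multilinear forms, and we determine the order of the best constant.

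Let $m\ge1$ and let
\begin{equation}\label{eq:exp}
1\le r_1,\dots,r_m,s<\infty,\qquad \frac1r:=\frac1{r_1}+\dots+\frac1{r_m},\qquad \frac1r+\frac1s>1.
\end{equation}
As in \cite{KN}, an $m$-linear operator $T$ maps a tuple $\ff=(\vec f_1,\dots,\vec f_m)$ of vector-valued functions to the tensor-valued function $T\ff:=(T(f_{1,i_1},\dots,f_{m,i_m}))_{i_1,\dots,i_m}$, and the relevant convex body is
\[
\mc K_Q(\ff):=\operatorname{conv}\bigl\{a_1\otimes\dots\otimes a_m: a_j\in\cb{\vec f_j}_{r_j,Q}\bigr\}.
\]

\begin{ltheorem}\label{thm:A}
Assume \eqref{eq:exp} and let $\Lambda$ be an $(m+1)$-linear form on $L^\infty_c(\R^d)$. Assume that to all $f_1,\dots,f_m,g\in L_c^\infty(\R^d)$ there corresponds an $\eta$-sparse family of cubes $\mc S$ with
\begin{equation}\label{eq:sparse}
|\Lambda(f_1,\dots,f_m,g)|\le C_{\rm Sp}\sum_{Q\in\mc S}|Q|\,\|g\|_{s,Q}\prod_{j=1}^m\|f_j\|_{r_j,Q}.
\end{equation}
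Then $\Lambda(f_1,\dots,f_m,g)=\int T(f_1,\dots,f_m)\,g$ for an $m$-linear operator $T$ with values in $L^1_{\rm loc}(\R^d)$. For every $\ff\in L_c^\infty(\R^d,\C^n)^m$ there is a $\frac1{2\cdot3^d}$-sparse family of cubes $\mc S$ with the following properties, where $C\lesssim_{d,m,r_1,\dots,r_m,s}\eta^{-1}C_{\rm Sp}$.
\begin{enumerate}[\rm(i)]
\item There are functions $\phi_Q\ge0$, supported in $Q$ and with $\|\phi_Q\|_{s',Q}\le1$, such that
\[
T\ff(x)\in C\,n^{\max\{m-\frac12,\frac1r\}}\sum_{Q\in\mc S}\phi_Q(x)\,\mc K_Q(\ff)\qquad\text{for a.e. }x\in\R^d.
\]
In particular, if $s=1$ one can take $\phi_Q=\ind_Q$.
\item For all $\vec g\in L_c^\infty(\R^d,(\C^n)^{\otimes m})$ simultaneously,
\[
\Bigl|\int_{\R^d}T\ff\cdot\vec g\,\Bigr|\le C\,n^m\sum_{Q\in\mc S}|Q|\,\mc K_Q(\ff)\cdot\cb{\vec g}_{s,Q}.
\]
\end{enumerate}
\end{ltheorem}

Pointwise scalar sparse domination implies \eqref{eq:sparse} with $s=1$. Hence the case $m=r=s=1$ of (i) proves \eqref{eq:NPTV}, with $C_n\lesssim n$, in the generality suggested in \cite{NPTV}. For $m=1$, part (ii) gives \eqref{eq:LL} with $n$ in place of $n^{1+1/r+1/s}$, and with a family that does not depend on $\vec g$. Theorem~\ref{thm:A} is a special case of Theorem~\ref{thm:main}, which allows a different dimension for each input and also covers suprema of operators, such as maximal truncations.

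\begin{ltheorem}\label{thm:B}
For all exponents satisfying \eqref{eq:exp}, neither the factor $n^{\max\{m-1/2,1/r\}}$ nor the factor $n^m$ in Theorem~\ref{thm:A} can be replaced by one of smaller order as $n\to\infty$. This remains so if $\frac1{2\cdot3^d}$ is replaced by any fixed sparseness constant.
\end{ltheorem}

In \eqref{eq:NPTV}, linear growth is necessary already for the Hilbert transform, see Remark~\ref{rem:hilbert}. In Theorem~\ref{thm:B} the family in (ii) is required to be independent of $\vec g$, as it is in Theorem~\ref{thm:A}.

The proof of Theorem~\ref{thm:A} has an analytic and a geometric part. In the analytic part we adapt the randomization idea of \cite{LL} to control a maximal truncation operator of the kind introduced by Lerner \cite{Ler16,Ler19}. This gives a local estimate in the Euclidean norm that does not depend on $n$. The geometric part, Proposition~\ref{prop:lift}, finds the Euclidean ball contained in $\mc K_Q(\ff)$ when the inputs are in Lewis' position \cite{Lew}. It is an analogue, for finite-dimensional subspaces of $L^{r_j}$, of the Hardy--Littlewood inequality of Praciano-Pereira \cite{PP} for multilinear forms on sequence spaces.

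\begin{remarkintro}
Let $m=1$, $b\in L^\infty_{\rm loc}(\R^d)$ and $f\in L_c^\infty(\R^d)$. Following the known route from convex bodies to commutators (see \cite[Section 7]{Hyt24}), apply (i) to $(b^lf)_{l=0}^k$ and pair with the coefficients of $(b(x)-b)^k$. For the $k$th order commutator this gives
\[
|T_b^kf(x)|\lesssim_k C\sum_{Q\in\mc S}\phi_Q(x)\,\|(b(x)-b)^kf\|_{r,Q}\qquad\text{for a.e. }x,
\]
which is a pointwise counterpart of \cite[Corollary B]{LL}.
\end{remarkintro}

After Theorem~\ref{thm:A} one may suspect that the passage from sparse bounds to convex bodies is a formal principle, valid for any reasonable family of sets in place of the cubes. Our last result disproves this in the first natural case, even for the weaker conclusion \eqref{eq:LL}.

\begin{ltheorem}\label{thm:C}
Let $1\le r,s<\infty$ and $\frac1r+\frac1s>1$. There is a bilinear form $\Lambda$ on $L_c^\infty(\R^2)$ with the following properties.
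\begin{enumerate}[\rm(i)]
\item For all $f,g\in L_c^\infty(\R^2)$ there is a $\frac12$-sparse family $\mc S$ of dyadic rectangles with
\[
|\Lambda(f,g)|\le\sum_{R\in\mc S}|R|\,\|f\|_{r,R}\|g\|_{s,R}.
\]
\item For all $C<\infty$ and $\eta\in(0,1]$ there are $\vec f,\vec g\in L_c^\infty(\R^2,\C^2)$ such that every $\eta$-sparse family $\mc S$ of rectangles, dyadic or not, satisfies
\[
|\Lambda(f_1,g_1)+\Lambda(f_2,g_2)|>C\sum_{R\in\mc S}|R|\,\cb{\vec f}_{r,R}\cdot\cb{\vec g}_{s,R}.
\]
\end{enumerate}
\end{ltheorem}

The earlier bi-parameter counterexamples of Barron, Conde-Alonso, Ou and Rey \cite{BCOR} and of Hu \cite{Hu} concern the failure of scalar sparse bounds for classical operators. Our form is built for the purpose and does satisfy the scalar bound. As in \cite{BCOR}, we use point sets that are well distributed with respect to rectangles. The cancellation comes from the signing of the hypercube used by Huang \cite{Hua}.

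\medskip

Section~\ref{sec:main} contains the convex body lifting, the randomization and the stopping time argument, and ends with the proof of Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:sharp}. Section~\ref{sec:rect}, which can be read independently, is devoted to Theorem~\ref{thm:C}.

\section{Sparse domination with cubes}\label{sec:main}

We fix exponents as in \eqref{eq:exp}. Implicit constants may depend on them and on $d$ and $m$, but not on the dimensions of the vectors. The side length of a cube $Q$ is $\ell(Q)$, and $3Q$ is its concentric triple. We denote the dyadic subcubes of $Q$ by $\mc D(Q)$, and those of generation $t$ by $\mc D_t(Q)$.

\subsection{Convex bodies and the extension of multilinear operators}
From now on $\vec f_j$ takes values in $\C^{n_j}$. We give $\HH:=\C^{n_1}\otimes\dots\otimes\C^{n_m}$ its Euclidean norm $|\cdot|$ and write
\[
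\|\ff\|_Q:=\prod_{j=1}^m\|\vec f_j\|_{r_j,Q},\qquad N:=\prod_{j=1}^mn_j,\qquad
\Gamma:=\max_{k_j\in[1,n_j]}\frac{\prod_{j=1}^mn_j^{1/r_j}k_j^{1/r_j'}}{\max_jk_j^{1/2}}.
\]
The number $\Gamma$ is nondecreasing in each $n_j$. If all $n_j$ equal $n$, the maximum is attained with all $k_j$ equal to $1$ or all equal to $n$, so that $\Gamma=n^{\max\{m-1/2,1/r\}}$.

The sets $\cb{\vec f}_{p,Q}$ and $\mc K_Q(\ff)$ are compact and absolutely convex, and $\cb{\vec f}_{p,Q}\cdot\{\xi\}=\|\xi\cdot\vec f\|_{p,Q}$ by duality. If $\vec f_j=L_j\vec v_j$ for linear maps $L_j$, and $L:=L_1\otimes\dots\otimes L_m$, then
\begin{equation}\label{eq:cov}
T\ff=L\,T\vv,\qquad \mc K_Q(\ff)=L\,\mc K_Q(\vv).
\end{equation}
We may therefore choose convenient coordinates on each cube. A function $\vec v\in L^\infty(Q,\C^\nu)$ is in \emph{Lewis position} for the exponent $p$ if
\[
\bigl\langle|\vec v|^{p-2}v_i\overline{v_l}\bigr\rangle_Q=\delta_{il}/\nu,\qquad 1\le i,l\le\nu,
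\]
the integrand being zero where $\vec v=0$. Taking the trace gives $\|\vec v\|_{p,Q}=1$. The following lemma is due to Lewis \cite{Lew}, and we recall its short proof.

\begin{lemma}\label{lem:lewis}
Let $1\le p<\infty$ and $0\ne\vec f\in L^\infty(Q,\C^n)$. Then $\vec f=L\vec v$, where $\nu\le n$, the map $L\colon\C^\nu\to\C^n$ is linear, and $\vec v\in L^\infty(Q,\C^\nu)$ is in Lewis position for $p$.
\end{lemma}

\begin{proof}
Passing to a basis of their span, we may assume that the components of $\vec f$ are linearly independent and $\nu=n$. Let the matrix $A$ maximize $|\det A|$ subject to $\|A\vec f\|_{p,Q}=1$, and put $\vec v:=A\vec f$. For Hermitian $B$, the function $|\det(I+tB)|^{1/n}/\|(I+tB)\vec v\|_{p,Q}$ is maximal at $t=0$. Differentiating gives $\frac1n\operatorname{tr}B=\langle|\vec v|^{p-2}\,\overline{\vec v}\cdot B\vec v\rangle_Q$, which is the claim.
\end{proof}

We will use Krivine's form of Grothendieck's inequality \cite[Theorem 1.f.14]{LT}: a bounded operator $V$ between Banach lattices satisfies $\|(\sum|Vx_i|^2)^{1/2}\|\le K\|V\|\|(\sum|x_i|^2)^{1/2}\|$ with an absolute constant $K$. The complex case follows by separating real and imaginary parts. Apply this to one variable at a time, with target lattices $L^p(\ell^2)$. For a bounded $l$-linear map $V\colon L^\infty(\mu_1)\times\dots\times L^\infty(\mu_l)\to L^p$ and vector-valued functions with $|\vec\psi_j|\le1$, we obtain
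\begin{equation}\label{eq:krivine}
\Bigl\|\Bigl(\sum_{i_1,\dots,i_l}|V(\psi_{1,i_1},\dots,\psi_{l,i_l})|^2\Bigr)^{1/2}\Bigr\|_{L^p}\le K^l\|V\|.
\end{equation}
The next proposition is the only step of the proof in which the dimensions enter.

\begin{proposition}\label{prop:lift}
For $j=1,\dots,m$, let $\vec v_j\in L^\infty(Q,\C^{n_j})$ be in Lewis position for $r_j$. There is a constant $c_m$ such that:
\begin{enumerate}[\rm(i)]
\item the closed unit ball of $\HH$ is contained in $c_m\Gamma\,\mc K_Q(\vv)$;
\item $\|\vec g\|_{s,Q}\le c_mN\,\mc K_Q(\vv)\cdot\cb{\vec g}_{s,Q}$ for all $\vec g\in L^s(Q,\HH)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the probability measures $d\mu_j:=|\vec v_j|^{r_j}dx/|Q|$ on $Q$ and the unit vectors $\vec u_j:=\vec v_j/|\vec v_j|$. Then
\begin{equation}\label{eq:frame}
\int u_{j,i}\overline{u_{j,l}}\,d\mu_j=\frac{\delta_{il}}{n_j},\qquad\quad
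\int\psi\,\vec u_j\,d\mu_j\in\cb{\vec v_j}_{r_j,Q}\quad\text{if }\|\psi\|_{L^{r_j'}(\mu_j)}\le1.
\end{equation}
For the second assertion, test $\vec v_j$ against $\psi|\vec v_j|^{r_j-1}$.

We begin with (ii). By \eqref{eq:frame}, the map $V(\psi_1,\dots,\psi_m):=\vec g\cdot\bigotimes_j\int\psi_j\vec u_j\,d\mu_j$ from $\prod_jL^\infty(\mu_j)$ to $L^s(Q,dx/|Q|)$ has norm at most $\mc K_Q(\vv)\cdot\cb{\vec g}_{s,Q}$. Moreover, $V(\overline{u_{1,i_1}},\dots,\overline{u_{m,i_m}})=g_{i_1,\dots,i_m}/N$. Thus (ii) follows from \eqref{eq:krivine}.

For (i), fix $\xi\in\HH$ with $|\xi|=1$ and let $\beta:=\mc K_Q(\vv)\cdot\{\xi\}$. By the Hahn--Banach theorem it is enough to show that $\beta\gtrsim_m1/\Gamma$. Put $\mu:=\mu_1\otimes\dots\otimes\mu_m$ and
\[
G(x_1,\dots,x_m):=\xi\cdot\bigl(\vec u_1(x_1)\otimes\dots\otimes\vec u_m(x_m)\bigr).
\]
By \eqref{eq:frame}, $d\pi:=N|G|^2d\mu$ is a probability measure and
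\begin{equation}\label{eq:Gtest}
\Bigl|\int G\prod_j\psi_j(x_j)\,d\mu\Bigr|\le\beta\prod_j\|\psi_j\|_{L^{r_j'}(\mu_j)}.
\end{equation}
Let $\xi^{(j)}(x_j)$ be the tensor of order $m-1$ obtained by contracting the $j$th index of $\xi$ with $\vec u_j(x_j)$, and let $w_j:=|\xi^{(j)}|$. Then $|G|\le w_j\le1$ and $\int n_jw_j^2\,d\mu_j=1$. Define the following functions of $x_j$:
\[
k_j:=\min\{n_j,w_j^{-2}\}\in[1,n_j],\qquad a_j:=(n_j/k_j)^{1/r_j'}.
\]
Since $n_j/k_j\le1+n_jw_j^2$, we have $\|a_j\|_{L^{r_j'}(\mu_j)}\le2$. We claim that
\begin{equation}\label{eq:slot}
\int\frac{a_1\cdots a_m}{w_j}\,d\pi\lesssim_m N\beta,\qquad j=1,\dots,m.
\end{equation}
By symmetry we may take $j=1$. According to \eqref{eq:Gtest}, the map
\[
V(\psi_2,\dots,\psi_m):=a_1\int G\prod_{l\ge2}a_l\psi_l\,d\mu_2\cdots d\mu_m
\]
from $\prod_{l\ge2}L^\infty(\mu_l)$ to $L^1(\mu_1)$ has norm at most $2^m\beta$. By \eqref{eq:krivine}, the tensor-valued function $H:=(V(\overline{u_{2,i_2}},\dots,\overline{u_{m,i_m}}))_{i_2,\dots,i_m}$ satisfies $\int|H|\,d\mu_1\lesssim_m\beta$. (For $m=1$ we simply have $H=a_1G$.) On the other hand,
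\[
\int|G|^2a_1\cdots a_m\,d\mu_2\cdots d\mu_m=H\cdot\overline{\xi^{(1)}}\le|H|\,w_1.
\]
Dividing by $w_1$ and integrating over $\{w_1>0\}$ proves \eqref{eq:slot}.

Finally, the definition of $\Gamma$ shows that, $\pi$-almost everywhere,
\[
\sum_{j=1}^m\frac{a_1\cdots a_m}{w_j}\ge\max_jk_j^{1/2}\prod_{l=1}^m\Bigl(\frac{n_l}{k_l}\Bigr)^{1/r_l'}\ge\frac N\Gamma.
\]
Integrating against $\pi$ and using \eqref{eq:slot}, we get $\beta\gtrsim_m1/\Gamma$.
\end{proof}

\subsection{Randomization of the maximal truncation}
Let $(T_\alpha)$ be a countable family of $m$-linear operators from $L_c^\infty(\R^d)^m$ to $L^1_{\rm loc}(\R^d)$, and put $T_*\ff:=\sup_\alpha|T_\alpha\ff|$. For the rest of this section we assume that
\begin{equation}\label{eq:H}
\int_{\R^d}T_*\ff\,|g|\le\int_{\R^d}\sup_{P\ni x}\|\ff\|_P\|g\|_{s,P}\,dx
\end{equation}
for all \emph{scalar} $f_1,\dots,f_m,g\in L_c^\infty(\R^d)$, where $P$ runs over all cubes. By the definition of sparseness, a sum as in \eqref{eq:sparse} is at most $\eta^{-1}$ times the right-hand side of \eqref{eq:H}.

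For a cube $Q$ and $x\in Q$ define
\[
\mc N_Q\ff(x):=T_*\ff(x)+\sup_{x\in R\in\mc D(Q)}\Bigl\|\sup_\alpha\bigl|T_\alpha\ff-T_\alpha(\ind_{3R}\ff)\bigr|\Bigr\|_{s',R},
\]
where $\ind_{3R}$ multiplies every entry of the tuple.

\begin{lemma}\label{lem:random}
Let $q:=\frac1{4m}$. If the bounded vector-valued functions $\vec f_j$ are supported in $3Q$, then
\[
\|\mc N_Q\ff\|_{q,Q}\lesssim\|\ff\|_{3Q}.
\]
\end{lemma}

\begin{proof}
In the first three steps the $f_j$ are scalar, and we normalize $\|f_j\|_{r_j,3Q}=1$. Let $\lambda\ge1$, $\tau:=\sqrt\lambda$ and $\Omega:=\{x:\sup_{P\ni x}\|\ff\|_P>\tau\}$. If $\|\ff\|_P>\tau$, then $\langle|f_j|^{r_j}\rangle_P>\tau^r$ for some $j$. The weak type estimate for the Hardy--Littlewood maximal operator $M$ therefore gives $|\Omega|\lesssim\tau^{-r}|Q|$.

\emph{Step 1: the operator itself.} Suppose that $|h_j|\le|f_j|$, that $g$ is bounded and supported in $Q$ with $\|g\|_{s,Q}\le1$, and that $\|\hh\|_P\|g\|_{s,P}\lesssim\tau$ for all cubes $P$. Then
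\begin{equation}\label{eq:test}
\int T_*\hh\,|g|\lesssim\tau|Q|.
\end{equation}
Indeed, the supremum in \eqref{eq:H} is $\lesssim\tau$ on $3Q$. Outside $3Q$ it is $\lesssim(\ell(Q)/\operatorname{dist}(x,Q))^{d(1/r+1/s)}$, which has integral $\lesssim|Q|$ there.

Take $\hh=\ff$ and let $g$ be the indicator of $\{x\in Q\setminus\Omega:T_*\ff(x)>\lambda\}$. Every cube meeting this set has $\|\ff\|_P\le\tau$. By \eqref{eq:test}, the set has measure $\lesssim\tau|Q|/\lambda$.

\emph{Step 2: the truncations.} For $\emptyset\ne J\subset\{1,\dots,m\}$, let $\ff^{J,R}$ be obtained from $\ff$ by multiplying the entries with $j\in J$ by $\ind_{\R^d\setminus3R}$. By multilinearity,
\[
\sup_\alpha|T_\alpha\ff-T_\alpha(\ind_{3R}\ff)|\le\sum_{J\ne\emptyset}T_*\ff^{J,R}.
\]
Fix $J$. We claim that the cubes $R\in\mc D(Q)$ with $R\not\subset\Omega$ and $\|T_*\ff^{J,R}\|_{s',R}>\lambda$ cover a set of measure $\lesssim\tau|Q|/\lambda$. By Vitali's covering lemma, it suffices to bound $\sum_{R\in\mc R}|R|$ for a finite family $\mc R$ of such cubes with pairwise disjoint triples.

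These triples and the complement of their union partition $\R^d$. For each $j\in J$, let $U_j$ be a random union of pieces of the partition, each piece being included with probability $\frac12$, and all choices being independent. Put $h_j:=\ind_{U_j}f_j$ for $j\in J$ and $h_j:=f_j$ otherwise. Call $R\in\mc R$ \emph{selected} if
\[
3R\cap U_j=\emptyset\ \text{ for all }j\in J\qquad\text{and}\qquad\|T_*\hh\|_{s',R}>2^{-m}\lambda.
\]
The first event has probability $2^{-|J|}$. Conditionally on it, $\R^d\setminus3R$ splits into $U_j$ and a second set with the same distribution as $U_j$. Hence $\|T_*\ff^{J,R}\|_{s',R}$ is bounded by a sum of $2^{|J|}$ random variables, each with the conditional distribution of $\|T_*\hh\|_{s',R}$. One of them always exceeds $2^{-m}\lambda$, so the second event has conditional probability at least $2^{-|J|}$. We can thus fix an outcome for which the family $\mc R'$ of selected cubes satisfies $\sum_{\mc R'}|R|\ge4^{-m}\sum_{\mc R}|R|$.

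For $R\in\mc R'$ choose a bounded $g_R\ge0$, supported in $R$, with $\|g_R\|_{s,R}\le1$ and $\int T_*\hh\,g_R\ge2^{-m}\lambda|R|$. Set $g:=\sum_{\mc R'}g_R$, and let $P$ be a cube with $\|\hh\|_P\|g\|_{s,P}\ne0$. Then $P$ meets some selected cube, but is not contained in the triple of any. Consequently every selected $R$ meeting $P$ has $\ell(R)\le\ell(P)$ and lies in $3P$. This gives $\|g\|_{s,P}^s\le3^d$. It also gives $3P\not\subset\Omega$, whence $\|\hh\|_P\lesssim\|\ff\|_{3P}\le\tau$. Now \eqref{eq:test} yields $\lambda\sum_{\mc R'}|R|\lesssim\tau|Q|$, which proves the claim.

\emph{Step 3: the scalar case.} By the first two steps and $r\ge\frac1m$,
\[
|\{x\in Q:\mc N_Q\ff(x)>2^m\lambda\}|\lesssim(\lambda^{-r/2}+\lambda^{-1/2})|Q|\lesssim\lambda^{-2q}|Q|,\qquad\lambda\ge1.
\]
Integrating in $\lambda$ gives the lemma for scalar functions.

\emph{Step 4: the vector-valued case.} Let $\varepsilon_j\in\{\pm1\}^{n_j}$ be independent and uniformly distributed. The Kahane--Khintchine inequality \cite[Theorem 6.2.4]{HNVW} states that all moments of positive order of a Rademacher sum in a normed space are comparable, with constants depending only on the orders. Using it once in each variable, we get
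\begin{equation}\label{eq:kahane}
\bigl(\E X(\varepsilon_1,\dots,\varepsilon_m)^2\bigr)^{1/2}\lesssim\bigl(\E X(\varepsilon_1,\dots,\varepsilon_m)^q\bigr)^{1/q}
\end{equation}
whenever $X$ is a seminorm in each variable. In particular $|u|\lesssim\E|u\cdot(\varepsilon_1\otimes\dots\otimes\varepsilon_m)|$ for $u\in\HH$.

Put $\ff^\varepsilon:=(\varepsilon_j\cdot\vec f_j)_{j=1}^m$, so that $T_\alpha\ff^\varepsilon=T_\alpha\ff\cdot(\varepsilon_1\otimes\dots\otimes\varepsilon_m)$. For a.e. $x$, the quantity $\mc N_Q\ff^\varepsilon(x)$ is a seminorm in each $\varepsilon_j$; it is finite by the scalar case. Minkowski's inequality and \eqref{eq:kahane} give
\[
\mc N_Q\ff(x)\lesssim\E\,\mc N_Q\ff^\varepsilon(x)\lesssim\bigl(\E\,\mc N_Q\ff^\varepsilon(x)^q\bigr)^{1/q}.
\]
By the scalar case and Khintchine's inequality, $\|\mc N_Q\ff\|_{q,Q}^q\lesssim\E\|\ff^\varepsilon\|_{3Q}^q\lesssim\|\ff\|_{3Q}^q$.
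\end{proof}

\subsection{Stopping time argument}
With Lemma~\ref{lem:random} in hand, the stopping cubes can be chosen as in \cite{Ler16}.

\begin{lemma}\label{lem:stop}
There is a constant $\lambda\lesssim1$ with the following property. If the bounded functions $\vec f_j$ are supported in $3Q$, then there is a disjoint family $\mc F_Q\subset\mc D(Q)$ with $\sum_{R\in\mc F_Q}|R|\le\frac12|Q|$ and
\[
\Bigl\|\sup_\alpha\Bigl|T_\alpha\ff-\sum_{R\in\mc F_Q}\ind_RT_\alpha(\ind_{3R}\ff)\Bigr|\Bigr\|_{s',Q}\le\lambda\|\ff\|_{3Q}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:random} we can choose $\lambda$ so that $E:=\{x\in Q:\mc N_Q\ff(x)>\lambda\|\ff\|_{3Q}\}$ has measure at most $2^{-d-2}|Q|$. Let $\mc F_Q$ consist of the maximal $R\in\mc D(Q)$ with $|R\cap E|>2^{-d-1}|R|$. These cubes have total measure at most $\frac12|Q|$ and cover almost all of $E$. So the function to be estimated is at most $\lambda\|\ff\|_{3Q}$ a.e. on the rest of $Q$. By maximality $|R\cap E|\le\frac12|R|$ for $R\in\mc F_Q$. Thus $R$ contains a point outside $E$, and the norm $\|\cdot\|_{s',R}$ of the same function is at most $\lambda\|\ff\|_{3Q}$.
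\end{proof}

\subsection{Proof of the main result}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:exp} and \eqref{eq:H}, and let $\vec f_j\in L_c^\infty(\R^d,\C^{n_j})$ for $j=1,\dots,m$. There exist a constant $C\lesssim1$, a $\frac1{2\cdot3^d}$-sparse family of cubes $\mc S$, and functions $\phi_Q\ge0$ supported in $Q$ with $\|\phi_Q\|_{s',Q}\le1$, such that
\begin{align}
T_\alpha\ff(x)&\in C\,\Gamma\sum_{Q\in\mc S}\phi_Q(x)\,\mc K_Q(\ff)&&\text{for all $\alpha$ and a.e. }x,\label{eq:mainpt}\\
\int_{\R^d}\sup_\alpha|T_\alpha\ff\cdot\vec g|&\le C\,N\sum_{Q\in\mc S}|Q|\,\mc K_Q(\ff)\cdot\cb{\vec g}_{s,Q}&&\text{for all }\vec g\in L_c^\infty(\R^d,\HH).\label{eq:mainform}
\end{align}
\end{theorem}

\begin{proof}
To every cube $Q$ we attach a family $\mc F_Q$, a function $\phi_{3Q}$ and the functions
\[
h_{\alpha,Q}:=\ind_QT_\alpha(\ind_{3Q}\ff)-\sum_{R\in\mc F_Q}\ind_RT_\alpha(\ind_{3R}\ff).
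\]
If some $\vec f_j$ vanishes a.e. on $3Q$, take $\mc F_Q=\emptyset$ and $\phi_{3Q}=0$, so that $h_{\alpha,Q}=0$. Otherwise, use Lemma~\ref{lem:lewis} to write $\ind_{3Q}\vec f_j=L_j\vec v_j$, with $\vec v_j$ supported in $3Q$ and in Lewis position for $r_j$ on that cube. Let $\mc F_Q$ be given by Lemma~\ref{lem:stop} applied to $\vv$. Since $3R\subset3Q$ for $R\in\mc F_Q$ and $\|\vv\|_{3Q}=1$, it follows from \eqref{eq:cov} that
\[
h_{\alpha,Q}=L\tilde h_{\alpha,Q},\qquad\text{where }\ \phi_{3Q}:=\lambda^{-1}\sup_\alpha|\tilde h_{\alpha,Q}|
\]
is supported in $Q$ and $\|\phi_{3Q}\|_{s',3Q}\le1$. Proposition~\ref{prop:lift}(i) and the monotonicity of $\Gamma$ give
\begin{equation}\label{eq:loc1}
h_{\alpha,Q}(x)\in\lambda c_m\Gamma\,\phi_{3Q}(x)\,\mc K_{3Q}(\ff).
\end{equation}
H\"older's inequality and Proposition~\ref{prop:lift}(ii), applied to $L^\top\vec g$, give
\begin{equation}\label{eq:loc2}
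\int\sup_\alpha|h_{\alpha,Q}\cdot\vec g|\le\lambda|3Q|\,\|L^\top\vec g\|_{s,3Q}\le\lambda c_mN|3Q|\,\mc K_{3Q}(\ff)\cdot\cb{\vec g}_{s,3Q}.
\end{equation}

Let the cube $Q_0$ contain the supports of all $\vec f_j$. For $t\ge0$, divide $3^{t+1}Q_0\setminus3^tQ_0$ into $3^d-1$ translates of $3^tQ_0$. Together with $Q_0$, these cubes partition $\R^d$, and the triple of each contains $Q_0$. Let $\mc S_0$ be the smallest family that contains this partition and contains $\mc F_Q$ whenever it contains $Q$. It is $\frac12$-sparse, and almost every point lies in only finitely many of its cubes. By telescoping, $T_\alpha\ff=\sum_{Q\in\mc S_0}h_{\alpha,Q}$ a.e. Summing \eqref{eq:loc1} and \eqref{eq:loc2} proves the theorem with $\mc S:=\{3Q:Q\in\mc S_0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By scaling we may assume that $\eta^{-1}C_{\rm Sp}=1$. Then $|\Lambda(\ff,g)|$ is bounded by the right-hand side of \eqref{eq:H}. Choose $\max\{1,r\}<p<s'$. For a fixed scalar tuple $\ff$, the function $\sup_{P\ni x}\|\ff\|_P$ is $O((1+|x|)^{-d/r})$, so it lies in $L^p$. Since $p'>s$, the maximal theorem shows that $\Lambda(\ff,\cdot)$ is bounded in the $L^{p'}$ norm. It is therefore represented by a unique $T\ff\in L^p$, which depends multilinearly on $\ff$. Changing the phase of $g$, we obtain \eqref{eq:H} for the single operator $T$, and Theorem~\ref{thm:main} applies.
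\end{proof}

\section{Optimality of the constants}\label{sec:sharp}

Fix $\eta_0\in(0,1]$, on which implicit constants may now depend as well, and put $A:=\lceil4\cdot3^d/\eta_0\rceil$. The following statement contains Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:sharp}
Assume \eqref{eq:exp} and let $n_1,\dots,n_m\ge A$. Consider all $m$-linear operators whose form satisfies \eqref{eq:sparse} with $C_{\rm Sp}=1$, $\eta=\frac12$ and $\|g\|_{1,Q}$ in place of $\|g\|_{s,Q}$.
\begin{enumerate}[\rm(i)]
\item If for each such operator and each $\ff$ the inclusion \eqref{eq:mainpt} holds for some $\eta_0$-sparse family, with $B_1$ in place of $C\Gamma$, then $B_1\gtrsim\Gamma$.
\item If the same is true of \eqref{eq:mainform}, with $B_2$ in place of $CN$, then $B_2\gtrsim N$.
\end{enumerate}
\end{theorem}

We repeat one configuration in $A$ disjoint ranges of scales. At most points, a sparse family must miss one of these ranges altogether.

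\subsection{The operator}
Choose integers $k_j\in[1,n_j/A]$, with $k_j=1$ if $r_j=1$, and powers of two $q_j$ with $n_j/2<Aq_jk_j\le n_j$. Let $k:=\max_jk_j$, $q:=\max_jq_j$ and $I:=\prod_j\{1,\dots,k_j\}$. Let $\delta=2^{-b}$ be the largest power of two not exceeding $1/(12A)$.

On $Q_0:=[0,1)^d$ let $\rho_t(x):=(-1)^{\lfloor2^tx_1\rfloor}$ be the sign given by the $t$th binary digit of $x_1$, and let $\E_t$ be the conditional expectation with respect to $\mc D_t(Q_0)$. All functions below vanish outside $Q_0$. Put $L:=\log_2q+|I|+k+b$. For $a=0,\dots,A-1$, split the digits $aL+1,\dots,(a+1)L$ into four consecutive groups:
\begin{itemize}
\item the first $\log_2q$ digits form a number $\omega^a(x)\in\{0,\dots,q-1\}$;
\item the positions of the next $|I|$ digits are labelled $t(a,i)$, $i\in I$;
\item the next $k$ digits give signs, which we call $\psi^a_1,\dots,\psi^a_k$;
\item the last $b$ digits all vanish on a set $Z^a$ of measure $\delta$.
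\end{itemize}
Define $T:=\sum_aT^a$, where
\[
T^a(f_1,\dots,f_m):=\sum_{i\in I}\rho_{t(a,i)}\prod_{j=1}^m\E_{t(a,i)-1}\bigl[f_j\psi^a_{i_j}\bigr].
\]

\begin{lemma}\label{lem:example}
The form of $T$ satisfies \eqref{eq:sparse} with $s=1$, $\eta=\frac12$ and $C_{\rm Sp}\lesssim1$.
\end{lemma}

\begin{proof}
It suffices to treat each $T^a$ and keep the largest of the $A$ sparse sums. Let $t_*:=\max_it(a,i)$ and $\vec F_j:=(\E_{t_*}[f_j\psi_l^a])_{l=1}^{k_j}$. Then $|\vec F_j|\lesssim(\E_{t_*}|f_j|^{r_j})^{1/r_j}$. For $r_j>1$ this is the dual form of Khintchine's inequality, and for $k_j=1$ it is trivial. Thus $\|\vec F_j\|_{1,Q}\lesssim\|f_j\|_{r_j,Q}$ for dyadic cubes of generation at most $t_*$. Only such cubes will occur, so we may also replace $g$ by $\E_{t_*}g$. We have
\begin{equation}\label{eq:expand}
\int T^a\ff\,g=\sum_{i\in I}\ \sum_{P\in\mc D_{t(a,i)-1}(Q_0)}\ \prod_j\langle F_{j,i_j}\rangle_P\int_P\rho_{t(a,i)}\,g.
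\end{equation}

Construct a $\frac12$-sparse family $\mc S$ starting from $Q_0$. The stopping children of $Q\in\mc S$ are the maximal dyadic subcubes on which the mean of one of $|\vec F_1|,\dots,|\vec F_m|,|g|$ exceeds $2(m+1)$ times its mean over $Q$. Let $\vec F_j^Q$ and $g^Q$ be obtained by restricting to $Q$ and replacing the function by its mean on each stopping child. Then $|\vec F_j^Q|\lesssim\|\vec F_j\|_{1,Q}$ and $|g^Q|\lesssim\|g\|_{1,Q}$.

Consider the terms of \eqref{eq:expand} for which $Q$ is the smallest cube of $\mc S$ containing $P$. They do not change if we substitute $\vec F_j^Q$ and $g^Q$. As the functions $\ind_P\rho_{t(a,i)}$ are orthogonal, the sum of these terms is bounded in modulus by
\[
\|g^Q\|_{L^2}\Bigl\|\prod_j\Bigl(\sum_l(MF^Q_{j,l})^2\Bigr)^{1/2}\Bigr\|_{L^2}\lesssim\|g^Q\|_{L^2}\prod_j\|\vec F_j^Q\|_{L^{2m}}\lesssim|Q|\,\|g\|_{1,Q}\prod_j\|f_j\|_{r_j,Q}.
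\]
Here we used H\"older's inequality and the boundedness of $M$ on $L^{2m}(\ell^2)$ \cite{FS}. Summing over $Q\in\mc S$ proves the lemma.
\end{proof}

\subsection{Proof of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\vec f_j$ have the components
\[
f_{j,(a,\omega,l)}:=\ind_{\{\omega^a\equiv\omega\bmod q_j\}}\,\psi_l^a\,\ind_{Z^a},\qquad 0\le a<A,\quad 0\le\omega<q_j,\quad 1\le l\le k_j,
\]
padded with zeros to length $n_j$. Let $\mc S$ be any $\eta_0$-sparse family. Among its cubes meeting $Q_0$, those with $\ell(Q)\le1$ have total measure at most $3^d/\eta_0$, and for each $t\ge0$ only $O(1)$ have $2^t<\ell(Q)\le2^{t+1}$. Hence
\begin{equation}\label{eq:pack}
\sum_{Q\in\mc S,\ Q\cap Q_0\ne\emptyset}|Q|\min\{1,|Q|^{-1/r-1/s}\}\lesssim1.
\end{equation}

Remove from $Q_0$ the points that lie in at least $A$ cubes of $\mc S$ of side at most $1$. For every $a$, remove also the points within $\ell^\infty$-distance $2^{-(a+1)L}$ of $Z^a$. The removed set has measure at most $\frac14+3A\delta\le\frac12$. For each remaining point there is an $a$ such that no cube of $\mc S$ containing it has side in $[2^{-(a+1)L},2^{-aL})$. We can therefore fix $a$ and a set $G\subset Q_0$ with $|G|\ge1/(2A)$ such that every $Q\in\mc S$ meeting $G$ either misses $Z^a$ or has $\ell(Q)\ge2^{-aL}$. Let $\mc S'$ consist of the cubes of $\mc S$ that meet $G$ and have $\ell(Q)\ge2^{-aL}$.

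A function $h$ of the digits $aL+1,\dots,(a+1)L$ is the restriction to $Q_0$ of a $2^{-aL}$-periodic function of $x_1$. Therefore
\begin{equation}\label{eq:periodic}
\|h\|_{p,Q}\le2\min\{1,|Q|^{-1/p}\}\,\|h\|_{L^p(Q_0)},\qquad Q\in\mc S',\quad 1\le p<\infty.
\end{equation}

Consider the sign tensor $\sigma(x):=(\rho_{t(a,i)}(x))_{i\in I}$ and its injective norm
\[
\sigma^*(x):=\sup_{|\xi_j|\le1}|\sigma(x)\cdot(\xi_1\otimes\dots\otimes\xi_m)|.
\]
Up to a factor $2$, the $\xi_j$ may be restricted to $\frac1{2m}$-nets of the unit spheres of $\C^{k_j}$, which leaves $e^{O(k)}$ tuples. Hoeffding's inequality gives $|\{\sigma^*>y\}|\le4e^{O(k)-y^2/16}$. We obtain the Kahane--Salem--Zygmund estimate
\begin{equation}\label{eq:KSZ}
\|\sigma^*\|_{L^s(Q_0)}\lesssim\sqrt k.
\end{equation}
For $x\in Q_0$, let $\vec\zeta(x)\in\HH$ have the entry $\sigma_i(x)$ at the index $\bigl((a,\omega^a(x)\bmod q_j,i_j)\bigr)_{j=1}^m$ for each $i\in I$, and zeros elsewhere. By independence of the digits, $\E_{t(a',i)-1}[f_{j,(a,\omega,l)}\psi^{a'}_{i_j}]$ equals $\delta\ind_{\{\omega^a\equiv\omega\bmod q_j\}}$ if $(a',i_j)=(a,l)$, and vanishes otherwise. Thus
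\begin{equation}\label{eq:value}
T\ff\cdot\vec\zeta=\delta^m\prod_jk_j\qquad\text{on }Q_0.
\end{equation}

If $Q$ misses $Z^a$, then $u\cdot\vec\zeta=0$ for all $u\in\mc K_Q(\ff)$. Now let $Q\in\mc S'$ and $u_j\in\cb{\vec f_j}_{r_j,Q}$. By \eqref{eq:periodic} and Khintchine's inequality, for each $\omega$ the coordinates $(a,\omega,1),\dots,(a,\omega,k_j)$ of $u_j$ form a vector of Euclidean norm $\lesssim\min\{1,|Q|^{-1/r_j}\}q_j^{-1/r_j}$. With $\beta_Q:=\min\{1,|Q|^{-1/r}\}\prod_jq_j^{-1/r_j}$, the tensor $u=u_1\otimes\dots\otimes u_m$ therefore satisfies
\begin{equation}\label{eq:twobounds}
|u\cdot\vec\zeta|\lesssim\beta_Q\,\sigma^*,\qquad\|u\cdot\vec\zeta\|_{L^s(Q_0)}\lesssim\beta_Q.
\end{equation}
The second bound is Khintchine's inequality conditionally on $\omega^a$. By convexity both bounds hold for all $u\in\mc K_Q(\ff)$.

By Lemma~\ref{lem:example}, the assumptions of the theorem apply to a fixed multiple of $T$. In case (i), pair the inclusion with $\vec\zeta(x)$, integrate over $G$ and remove $\phi_Q$ by H\"older's inequality. In case (ii), take $\vec g=\ind_G\vec\zeta$. Using \eqref{eq:pack}--\eqref{eq:twobounds} we obtain, respectively,
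\begin{align*}
\prod_jk_j&\lesssim B_1\sum_{Q\in\mc S'}|Q|\,\beta_Q\|\sigma^*\|_{s,Q}\lesssim B_1\sqrt k\prod_jq_j^{-1/r_j},\\
\prod_jk_j&\lesssim B_2\sum_{Q\in\mc S'}|Q|\,\beta_Q\min\{1,|Q|^{-1/s}\}\lesssim B_2\prod_jq_j^{-1/r_j}.
\end{align*}
Now $q_j^{1/r_j}k_j$ is comparable to $n_j^{1/r_j}k_j^{1/r_j'}$. For (i), choose the $k_j$ comparable to a maximizer in the definition of $\Gamma$; there is one with $k_j=1$ whenever $r_j=1$. For (ii), choose $k_j=\lfloor n_j/A\rfloor$ whenever $r_j>1$.
\end{proof}

\begin{remark}\label{rem:hilbert}
For $d=m=r=s=1$, the Hilbert transform $H$ can serve as the example in (i). Omit the second and third groups of digits and let $f_{(a,\omega)}:=\ind_{\{\omega^a=\omega\}\cap Z^a}$. This is the indicator of a progression of intervals with spacing $2^{-aL}$ and length $\delta2^{-aL}/q$. Let $x\in[\frac18,\frac78]\setminus Z^a$ and $\omega=\omega^a(x)$. The nearest interval to the left of $x$ contributes at least $\delta/\pi$ to $Hf_{(a,\omega)}(x)$. Its translate by $\nu\ne0$ periods to the left contributes $\frac\delta{\pi q}(\nu^{-1}+O(\nu^{-2}))$, and these terms sum to $O(\delta/q)$. Hence $|Hf_{(a,\omega)}(x)|\gtrsim1$ for large $q$. Using this in place of \eqref{eq:value}, with $G\subset[\frac18,\frac78]$ and $|G|\ge1/(4A)$, we get $B_1\gtrsim q\gtrsim n$.
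\end{remark}

\section{Sparse domination with rectangles}\label{sec:rect}

In this section $1\le r,s<\infty$ and $\gamma:=\frac1r+\frac1s>1$. The remaining notation is independent of the previous sections, and implicit constants depend only on $r$ and $s$. We use that the strong maximal operator $M_{\rm str}$ is bounded on $L^p(\R^2)$ for $p>1$.

For each odd $D\ge3$ we construct a form on $[0,1)^2$ with bounded sparse constant and with convex body constant $\gtrsim\sqrt D$. We first produce such a gap on a finite graph, and then realize the edges of the graph as rectangles.

\subsection{A model on the hypercube}
Let $V_0,V_1\subset\F_2^D$ be the sets of vectors with exactly $\frac{D-1}2$ and $\frac{D+1}2$ ones, respectively. Let $E$ be the set of pairs $(v,w)\in V_0\times V_1$ with $w=v+e_k$ for some $k$, and give such an edge the sign $\sigma(v,w):=(-1)^{v_1+\dots+v_{k-1}}$. Note that $|V_0|=|V_1|\le2|E|/D$.

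\begin{lemma}\label{lem:cube}\leavevmode
\begin{enumerate}[\rm(i)]
\item All $a\colon V_0\to\C$ and $b\colon V_1\to\C$ satisfy
\[
\Bigl|\sum_{(v,w)\in E}\sigma(v,w)a(v)b(w)\Bigr|\le\frac{16|E|}{\sqrt D}\max_{(v,w)\in E}|a(v)b(w)|.
\]
\item There are $\vec a\colon V_0\to\R^2$ and $\vec b\colon V_1\to\R^2$ with $1\le\sigma(v,w)\,\vec a(v)\cdot\vec b(w)\le3$ for all $(v,w)\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $\delta_v\mapsto(-1)^{v_1+\dots+v_{k-1}}\delta_{v+e_k}$ on $\ell^2(\F_2^D)$, $k=1,\dots,D$, are anticommuting self-adjoint involutions. As in \cite{Hua}, their sum has norm $\sqrt D$. The matrix $\sigma$, extended by zero outside $E$, is a submatrix of this sum and so has norm at most $\sqrt D$.

For (i) we may assume that the maximum is $1$. Let $A_i:=\{2^i\le|a|<2^{i+1}\}$ and $B_l:=\{2^l\le|b|<2^{l+1}\}$. No edge joins $A_i$ to $B_l$ if $i+l>0$. Hence the left-hand side is at most
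\[
\sum_{t\ge0}\ \sum_{i+l=-t}4\cdot2^{-t}\sqrt D\,|A_i|^{1/2}|B_l|^{1/2}\le8\sqrt D\,|V_0|\le\frac{16|E|}{\sqrt D}.
\]

For (ii), put $t(v):=\sum_{l=1}^D4^{-l}(-1)^{v_1+\dots+v_l}$ and $p(v):=\prod_{l:\,v_l=1}4^l$, and define
\[
\vec a(v):=p(v)^{-1}\,(t(v),1),\qquad\vec b(w):=p(w)\,(1,-t(w)).
\]
On an edge with $w=v+e_k$ we have $v_k=0$ and
\[
\vec a(v)\cdot\vec b(w)=4^k\bigl(t(v)-t(w)\bigr)=2\sum_{l\ge k}4^{k-l}(-1)^{v_1+\dots+v_l}.
\]
This differs from $2\sigma(v,w)$ by at most $\frac23$.
\end{proof}

\subsection{Embedding the model in the plane}
Let $H:=\max_{V_0\times V_1}|\vec a\cdot\vec b|$. Choose an integer $h$ so large that $\ell:=4h(D-1)$ satisfies
\begin{equation}\label{eq:choice}
4^DH\,2^{(8D+10-\ell)\gamma}\le1,\qquad\text{and put}\qquad J:=(2^\ell|E|)^2.
\end{equation}
In particular $\ell>8D$. In the alphabet $\{1,\dots,D\}$, let $\pi_k$ be the word that lists the letters other than $k$ in increasing order, and let $\pi_k^h$ be its $h$-fold repetition. Concatenate $J$ copies of the \emph{block}
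\[
(1\,\pi_1^h\,1)(2\,\pi_2^h\,2)\cdots(D\,\pi_D^h\,D).
\]
Given $v\in\F_2^D$, replace every letter $k$ by the four bits $v_k\,0\,v_k\,0$. This defines an injective linear map $c\colon\F_2^D\to\F_2^N$, where $N=JL$ and $L$ is the number of bits in a block. The \emph{window} $W_{I,k}$ is the interval of $\ell$ positions that come from $\pi_k^h$ in the $I$th block. The word $c(e_k)$ vanishes on it.

A subword avoiding the letter $k$ either lies inside a copy of $\pi_k^h$ or has at most $2D$ letters. So a subword avoiding two letters has at most $2D$ letters. Since the pattern $1010$ changes value three times, we obtain the following property.
\begin{equation}\label{eq:code}
\parbox{0.86\textwidth}{If $v\ne0$ and $c(v)$ changes value at most twice on an interval of $o$ positions, then $o\le\ell+6$. If moreover $v$ has at least two ones, then $o\le8D+6$.}
\end{equation}

We identify $(x,y)\in\F_2^N\times\F_2^N$ with the dyadic square, or \emph{cell}, of side $2^{-N}$ whose lower left corner has the binary expansion
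\[
(0.x_1x_2\dots x_N,\ 0.y_Ny_{N-1}\dots y_1).
\]
Let $X_v$ be the union of the $2^N$ cells with $x+y=c(v)$. These disjoint sets are digital shifts of the van der Corput set. Define
\[
\vec f:=\sum_{v\in V_0}\vec a(v)\ind_{X_v},\qquad\vec g:=\sum_{w\in V_1}\vec b(w)\ind_{X_w},\qquad\theta:=2^{\ell-N}.
\]

\begin{lemma}\label{lem:small}
Every $\eta$-sparse family $\mc S$ of rectangles satisfies
\[
\sum_{R\in\mc S}|R|\,\cb{\vec f}_{r,R}\cdot\cb{\vec g}_{s,R}\lesssim\eta^{-1}\theta^\gamma.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality,
\[
\cb{\vec f}_{r,R}\cdot\cb{\vec g}_{s,R}\le\Phi(R):=\sum_{v\in V_0,\,w\in V_1}|\vec a(v)\cdot\vec b(w)|\,\|\ind_{X_v}\|_{r,R}\|\ind_{X_w}\|_{s,R}.
\]
Suppose first that $R\subset[0,1)^2$. Let $p,q$ be the largest integers in $[0,N]$ such that $R$ has width at most $2^{-p}$ and height at most $2^{-q}$. A dyadic rectangle of size $2^{-p}\times2^{-q}$ prescribes $x_1,\dots,x_p$ and $y_{N-q+1},\dots,y_N$. These two ranges of indices overlap in $o:=\max\{p+q-N,0\}$ positions. Such a rectangle contains $2^{N-p-q}$ cells of $X_v$ if $o=0$, and at most one otherwise. In both cases $X_v$ has density at most $2^{o-N}$ in it. The density does not change if a side of length $2^{-N}$ is subdivided further. Covering $R$ by at most four dyadic rectangles of area at most $4|R|$, we find
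\[
|X_v\cap R|\le2^{o+4-N}|R|.
\]

If $o\le8D+6$, then $\Phi(R)\le\theta^\gamma$ by \eqref{eq:choice}. Let $o>8D+6$, and suppose that $R$ meets cells $(x,y)$ of $X_v$ and $(x',y')$ of $X_{v'}$, where $v\ne v'$. The integers with digits $x_1\dots x_p$ and $x_1'\dots x_p'$ differ by at most one, so $x+x'$ changes value at most once on the overlap. The same holds for $y+y'$. Hence $c(v+v')$ changes value at most twice there. By \eqref{eq:code}, $o\le\ell+6$, and $v,v'$ differ in exactly one coordinate. It follows that $\Phi(R)$ has at most one nonzero term, and that this term belongs to an edge. So $\Phi(R)\le3(2^{10}\theta)^\gamma$.

For a general rectangle put $R':=R\cap[0,1)^2$, which we may assume to have positive measure. Then
\[
\Phi(R)=(|R'|/|R|)^\gamma\,\Phi(R')\lesssim\theta^\gamma\inf_R\bigl(M_{\rm str}\ind_{[0,1)^2}\bigr)^\gamma.
\]
The lemma follows from sparseness and the boundedness of $M_{\rm str}$ on $L^\gamma$.
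\end{proof}

For $1\le I\le J$ write $c(e_k)=c^-_{I,k}+c^+_{I,k}$, where the two summands are supported to the left and to the right of $W_{I,k}$, respectively. For $z\in\F_2^N$ and $v\in\F_2^D$ consider the cell
\[
S_{I,z}(v):=\Bigl(z+\sum_kv_kc^+_{I,k},\ z+\sum_kv_kc^-_{I,k}\Bigr)\subset X_v.
\]
Let $e=(v,v+e_k)\in E$. The cells $S_{I,z}(v)$ and $S_{I,z}(v+e_k)$ have the same $x$-digits at positions $\le\max W_{I,k}$ and the same $y$-digits at positions $\ge\min W_{I,k}$. These digits determine a dyadic rectangle $R_{I,z,e}$ of area $2^{-N-\ell}$, of which each of the two cells occupies the proportion $\theta$.

If one edge is chosen for each pair $(I,z)$, the resulting rectangles have total area $2^{-\ell}J$. The next lemma shows that, however the edges are chosen, no subfamily overlaps much more than this.

\begin{lemma}\label{lem:carleson}
For each $(I,z)$, let $R_{I,z}$ be one of the rectangles $R_{I,z,e}$, $e\in E$. Then every set $\mc Z$ of pairs $(I,z)$ satisfies
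\[
\Sigma:=\sum_{(I,z)\in\mc Z}|R_{I,z}|\le5\cdot2^{-\ell}J\,\Bigl|\bigcup_{(I,z)\in\mc Z}R_{I,z}\Bigr|.
\]
\end{lemma}

\begin{proof}
Put $u_I:=\sum_{z:(I,z)\in\mc Z}\ind_{R_{I,z}}$. For fixed $I$ and $e=(v,w)$, the dyadic rectangles $R_{I,z,e}$ have the same shape, and each contains just one cell of $X_v$, which determines $z$. They are therefore disjoint. Hence $u_I\le|E|$ and $\sum_I\|u_I\|_2^2\le|E|\Sigma$.

On functions that are constant on cells, let $\mathsf P_I$ average over the $x$-digits in the blocks after the $I$th, and let $\mathsf Q_I$ average over the $y$-digits in the blocks before the $I$th. These are commuting orthogonal projections, and the differences $\Delta_I:=\mathsf P_I-\mathsf P_{I-1}$ are mutually orthogonal projections. We have $\mathsf P_Iu_I=u_I$, and $\mathsf Q_{I+1}u_{I'}=u_{I'}$ for $I<I'$. Furthermore,
\begin{equation}\label{eq:density}
\mathsf P_{I-1}\mathsf Q_{I+1}u_I\le2^{-\ell}.
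\end{equation}
Indeed, this operator averages over the rectangles $B$ of area $2^{L-N}$ that prescribe the $x$-digits before block $I$ and the $y$-digits after it. If $R_{I,z}$ meets $B$, then $z$ agrees with the prescribed digits outside block $I$. This leaves $2^L$ values of $z$, and the corresponding rectangles have total area at most $2^{L-N-\ell}=2^{-\ell}|B|$.

For $I<I'$ we thus have
\[
\int u_Iu_{I'}=\int(\mathsf P_{I-1}\mathsf Q_{I+1}u_I)\,u_{I'}+\int(\Delta_Iu_I)\,u_{I'}.
\]
By \eqref{eq:density}, orthogonality and the Cauchy--Schwarz inequality,
\[
\sum_{I<I'}\int u_Iu_{I'}\le2^{-\ell}J\,\Sigma+\sum_{I'}\Bigl\|\sum_{I<I'}\Delta_Iu_I\Bigr\|_2\|u_{I'}\|_2\le\bigl(2^{-\ell}J+\sqrt J\,|E|\bigr)\Sigma.
\]
Since $\sqrt J\,|E|=2^{-\ell}J$ by \eqref{eq:choice}, we conclude that $\|\sum_Iu_I\|_2^2\le5\cdot2^{-\ell}J\,\Sigma$. The lemma now follows from $\Sigma^2\le|\bigcup_{\mc Z}R_{I,z}|\,\|\sum_Iu_I\|_2^2$.
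\end{proof}

\subsection{Proof of the main bi-parameter result}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Define
\[
\Lambda_D(f,g):=\frac{\sqrt D\,\theta^\gamma}{J2^N|E|}\sum_{I=1}^J\ \sum_{z\in\F_2^N}\ \sum_{(v,w)\in E}\sigma(v,w)\,\langle f\rangle_{S_{I,z}(v)}\langle g\rangle_{S_{I,z}(w)}.
\]
By Lemma~\ref{lem:cube}(ii), the functions $\vec f,\vec g$ of Lemma~\ref{lem:small} satisfy
\begin{equation}\label{eq:large}
\Lambda_D(f_1,g_1)+\Lambda_D(f_2,g_2)\ge\sqrt D\,\theta^\gamma.
\end{equation}

Now let $f,g$ be arbitrary scalar functions and put $\alpha(R):=\|f\|_{r,R}\|g\|_{s,R}$. For $e=(v,w)\in E$, H\"older's inequality gives
\[
\theta^\gamma\,|\langle f\rangle_{S_{I,z}(v)}\langle g\rangle_{S_{I,z}(w)}|\le\alpha(R_{I,z,e}).
\]
Let $R_{I,z}$ maximize $\alpha$ among the rectangles $R_{I,z,e}$, and let $\Omega_\lambda$ be the union of those $R_{I,z}$ with $\alpha(R_{I,z})>\lambda$. Lemmas~\ref{lem:cube}(i) and~\ref{lem:carleson} yield
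\[
|\Lambda_D(f,g)|\le\frac{16\cdot2^\ell}J\sum_{I,z}|R_{I,z}|\,\alpha(R_{I,z})\le80\int_0^\infty|\Omega_\lambda|\,d\lambda.
\]
We extract a sparse family by the selection procedure of C\'ordoba and Fefferman \cite{CF}. Go through the rectangles $R_{I,z}$ in decreasing order of $\alpha$, and keep a rectangle if at most half of it is covered by those kept before. The kept rectangles form a $\frac12$-sparse family $\mc S$. If $U_\lambda$ is the union of those with $\alpha>\lambda$, then $\Omega_\lambda\subset\{M_{\rm str}\ind_{U_\lambda}>\frac12\}$, and so $|\Omega_\lambda|\lesssim|U_\lambda|$. Hence, with an absolute constant $C_0$,
\[
|\Lambda_D(f,g)|\le C_0\sum_{R\in\mc S}|R|\,\|f\|_{r,R}\|g\|_{s,R}.
\]

Finally, translate $\Lambda_D$ to the square $[D,D+1)\times[0,1)$, and let $\Lambda$ be $C_0^{-1}$ times the sum of these translates over all odd $D\ge3$. For compactly supported functions the sum is finite. Sparse families in disjoint squares have a sparse union, so (i) holds. For (ii), apply \eqref{eq:large} and Lemma~\ref{lem:small} to the translates of $\vec f$ and $\vec g$, and take $D$ large.
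\end{proof}

\end{document}
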